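\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Znn{\ZZ_{\ge 0}}
\newcommand\Zpos{\ZZ_{>0}}
\newcommand\Ztwo{\ZZ_{\ge 2}}
\DeclareMathOperator{\sr}{sr}

\begin{document}

\title{Short proofs for stable ranks in commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short, self-contained proofs are given for the main theorems of Ara, Goodearl, Nielsen, O'Meara, Pardo and Perera on stable rank in commutative monoids: the formula for the stable rank of a multiple, and the list of possible sets of stable ranks in a simple conical refinement monoid. A monoid with stable ranks $2,3,4,\dots$ is built by adjoining refinements while requiring large elements to be determined by a rational weight. This requirement makes simplicity and finite stable rank automatic.
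\end{abstract}

\maketitle

\section{Introduction}

We revisit the theory of stable rank for elements of a commutative monoid $M$. The notion comes from Warfield's cancellation theorems for modules \cite{War} and was put in monoid form in \cite[p.122]{AGOP}. Given $n\in\Zpos$, an element $a$ satisfies the \emph{$n$-stable rank condition} when, for all $x,y\in M$,
\begin{equation}\label{def}
na+x=a+y\ \implies\ \exists\, e\in M\ \text{ with }\ na=a+e\ \text{ and }\ e+x=y.
\end{equation}
The smallest such $n$ is the \emph{stable rank} $\sr(a)=\sr_M(a)$. If there is none, $\sr(a)=\infty$.

Ara, Goodearl, Nielsen, O'Meara, Pardo and Perera \cite{Lev} proved a monoid version of Vaserstein's formula \cite{Vas} for the stable rank of a matrix ring, and found which sets of stable ranks occur in simple conical refinement monoids. Their longest argument shows that the set $\Ztwo$ occurs. It applies Wehrung's embedding theorem for simple monoids \cite{Weh} infinitely often. After each application, the stable rank bounds are restored by factoring out a congruence, which is controlled by two transfinite inductions. An analytic source of examples has since been found by An, Gong and Liu \cite{AGL}, who construct a simple C*-algebra of real rank zero with corners of stable ranks $2,3,4,\dots$.

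Our main simplification is to work with monoids in which nonzero elements have additive, positive rational weights, and two elements of the same weight greater than $1$ are equal. Simplicity, conicality and finite stable rank are then immediate. The condition is also easy to maintain when refinements are adjoined, because identifications among heavy elements cannot affect light ones. No embedding theorem, unitary map or transfinite induction is needed.

We also shorten the treatment of multiples. In \cite{Lev}, it goes through a two-parameter family of stable rank conditions and an auxiliary invariant $m_{a,M}$, which is shown to exist and is then evaluated for refinement monoids. We use neither, and argue directly from \eqref{def}.

\subsection{Contents}
The theorems below carry the same letters as in \cite{Lev}, and their proofs rely on no outside results. Section \ref{cond} proves two known cancellation lemmas, and Section \ref{mult} deals with multiples.

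\begin{thmB}
{\rm(Theorem \ref{B})}
If $a$ is an element of finite stable rank $n$ in a monoid $M$, then for every $l\in\Zpos$,
$$
1+\left\lfloor\frac{n-1}{l}\right\rfloor\le\sr(la)\le1+\left\lceil\frac{n-1}{l}\right\rceil .
$$
The upper bound is attained whenever $M$ has refinement.
\end{thmB}

Section \ref{values} restricts the possible sets of stable ranks, and Section \ref{example} contains the construction by weights.

\begin{thmC}
{\rm(Theorem \ref{C})}
The stable ranks in an archimedean component of a monoid form one of the sets $\Zpos$, $\Ztwo$, $\{\infty\}$, or a finite subset of $\Zpos$. In a conical monoid, they form one of the sets $\{1\}$, $\Ztwo$, $\{\infty\}$, or a finite subset of $\Ztwo$.
\end{thmC}

\begin{thmE}
{\rm(Theorems \ref{E}, \ref{exist})}
The following hold for simple conical refinement monoids $M$.

{\rm(1)} If $\sr(M)$ is bounded by an integer, then $M$ is cancellative and $\sr(M)=\{1\}$.

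{\rm(2)} The sets that arise as $\sr(M\setminus\{0\})$ are exactly $\{1\}$, $\{\infty\}$ and $\Ztwo$.
\end{thmE}

Section \ref{embed} is a supplement, not used for these theorems. It recovers by a short argument the embedding result \cite[Theorem 7.8]{Lev} that our construction bypasses.

\subsection{Terminology and notation}
Monoids are commutative and are written additively. We write $x\le y$ when $x+z=y$ for some $z$, and $\langle a\rangle$ for the set of elements lying below some multiple of $a$. The \emph{archimedean components} of $M$ are the classes of the equivalence relation $\langle a\rangle=\langle b\rangle$. For $C\subseteq M$, put $\sr(C):=\{\sr(c)\mid c\in C\}$.

An element $a$ is \emph{cancellative} when $a+x=a+y$ forces $x=y$, and $M$ is cancellative when all its elements are. We call $M$ \emph{conical} when $x+y=0$ forces $x=y=0$. A conical monoid $M$ is \emph{simple} when $M\ne\{0\}$ and $\langle a\rangle=M$ for every $a\ne0$.

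A \emph{refinement} of an equation $x_1+x_2=y_1+y_2$ is a family $(z_{ij})$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$ for $i,j=1,2$. In a \emph{refinement monoid}, every such equation has one. It then follows by induction on $k$ that any $u\le kv$ is a sum of $k$ elements, each $\le v$.

\section{Cancellation conditions}\label{cond}

In Sections \ref{cond}--\ref{values}, $M$ denotes a monoid. The two lemmas here are forms of \cite[Lemma 2.3, Proposition 2.8(f)]{Lev}, with the same proofs. The first goes back to \cite[Theorem 1.2]{War}.

Suppose $a$ satisfies the $n$-stable rank condition. Applying \eqref{def} with $a+x$ in place of $x$ gives $y=e+a+x=na+x$. That is,
\begin{equation}\label{strong}
(n+1)a+x=a+y\ \implies\ na+x=y.
\end{equation}
In particular, the $(n+1)$-stable rank condition holds, with $e=na$. So $a$ satisfies the $k$-stable rank condition exactly when $k\ge\sr(a)$.

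\begin{lemma}\label{cancel}
Suppose $\sr(a)\le n<\infty$. If $x+c=y+c$, where $na\le x$ and $c\in\langle a\rangle$, then $x=y$.
\end{lemma}

\begin{proof}
Adding a suitable element to both sides, we may assume that $c$ is a multiple of $a$. Since $na\le x$, we can remove the copies of $a$ one at a time by \eqref{strong}.
\end{proof}

\begin{lemma}\label{one}
If $a$ is cancellative, then each element of $\langle a\rangle$ is cancellative and has stable rank $1$. If $M$ is conical and $\sr(a)=1$, then $a$ is cancellative.
\end{lemma}

\begin{proof}
Multiples and summands of cancellative elements are cancellative, and cancellative elements satisfy \eqref{def} with $n=1$ and $e=0$.

For the second statement, let $a+x=a+y$, and choose $e$ with $a=a+e$ and $e+x=y$. Applying \eqref{def} to $a+e=a+0$ gives $e\le0$. Hence $e=0$ and $x=y$.
\end{proof}

\section{Multiples}\label{mult}

The point of the next proof is that, for $k=(p-1)l+1$, the $p$-stable rank condition for $la$ is obtained from the $k$-stable rank condition for $a$ by adding $(l-1)a$ to the first two equations. The inequality $n\le pl$ is \cite[Lemma 4.4]{Lev}, and the way refinement is used is due to Ara \cite[Theorem 2.2]{Ara}.

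\begin{theorem}\label{B}
Let $a\in M$ have stable rank $n<\infty$, and let $l\in\Zpos$. Then
$$
1+\left\lfloor\frac{n-1}{l}\right\rfloor=\left\lceil\frac nl\right\rceil\le\sr(la)\le1+\left\lceil\frac{n-1}{l}\right\rceil ,
$$
with equality on the right if $M$ has refinement.
\end{theorem}

\begin{proof}
First let $p:=1+\lceil(n-1)/l\rceil$, so that $k:=(p-1)l+1\ge n$. If $p(la)+x=la+y$, then Lemma \ref{cancel} removes $(l-1)a$ and leaves $ka+x=a+y$. Choose $e$ with $ka=a+e$ and $e+x=y$. Then $p(la)=la+e$, which proves the upper bound.

Now let $p:=\sr(la)$ instead, and again put $k:=(p-1)l+1$. Adding $(l-1)a$ to the hypothesis shows that
\begin{equation}\label{shift}
ka+x=a+y\ \implies\ \exists\, e\in M\ \text{ with }\ pla=la+e\ \text{ and }\ e+x=y.
\end{equation}
Given $pla+x=a+y$, apply \eqref{shift} with $(l-1)a+x$ in place of $x$. The element $e':=e+(l-1)a$ satisfies $pla=a+e'$ and $e'+x=y$. Thus $n\le pl$, which is the lower bound.

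Finally, assume $M$ has refinement, and refine a given equation $ka+x=a+y$:
$$
ka=u+v,\qquad x=w+z,\qquad a=u+w,\qquad y=v+z.
$$
Then $ka+w=a+v$, so $v=e+w$ for some $e$ by \eqref{shift}. Substituting for $v$ gives $ka=a+e$ and $y=e+x$. Thus $n\le k$, that is, $p\ge1+(n-1)/l$.
\end{proof}

Next we show that the stable ranks of the multiples of $a$ skip no small value. This replaces \cite[Proposition 5.3]{Lev}, whose hypothesis is cubic rather than quadratic. A result of the same kind for corners of C*-algebras is \cite[Lemma 6.1]{AGL}.

\begin{proposition}\label{nogap}
If $p\in\Zpos$ and $p^2<\sr(a)<\infty$, then some multiple of $a$ has stable rank $p+1$.
\end{proposition}

\begin{proof}
By Theorem \ref{B}, there is a least $l\in\Zpos$ with $\sr(la)\le p+1$. Suppose that $\sr(la)\le p$. Then $pl\ge\sr(a)>p^2$, so $t:=l-p\ge1$. Put $b:=(l-1)a$, and note that $(p+1)(l-1)+1=pl+t$.

Given $(p+1)b+x=b+y$, add $a$ to get $p(la)+(ta+x)=la+y$. Choose $e$ with $p(la)=la+e$ and $e+ta+x=y$, and put $e':=e+ta$. Then
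$$
(p+1)b+a=b+e'+a\qquad\text{and}\qquad e'+x=y.
$$
As $(p+1)(l-1)\ge pl\ge\sr(a)$, Lemma \ref{cancel} gives $(p+1)b=b+e'$. So $\sr(b)\le p+1$, against the minimality of $l$.
\end{proof}

\section{Sets of stable rank values}\label{values}

We first treat arbitrary archimedean components and then specialize to simple refinement monoids.

\begin{theorem}\label{C}
If $C$ is an archimedean component of $M$, then $\sr(C)$ is $\Zpos$, $\Ztwo$, $\{\infty\}$, or a finite subset of $\Zpos$. If $M$ is conical and $1\in\sr(C)$, then $\sr(C)=\{1\}$.
\end{theorem}

\begin{proof}
Suppose some $a\in C$ has stable rank $n<\infty$. Given $b\in C$, choose $r$ with $na\le rb$. Since $b\in\langle a\rangle$, Lemma \ref{cancel} shows that $(r+1)b+x=b+y$ implies $rb+x=y$, and so $\sr(b)\le r+1$. Thus $\sr(C)\subseteq\Zpos$. If this set is infinite, it contains $\Ztwo$ by Proposition \ref{nogap}, because $C$ is closed under positive multiples. The last statement follows from Lemma \ref{one}.
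\end{proof}

As in \cite[Theorem 6.3]{Lev}, part (a) below comes from applying Lemma \ref{cancel} to small elements. We obtain these elements from the failure of cancellation, so irreducible elements need no separate treatment.

\begin{theorem}\label{E}
Suppose $M$ is simple, conical, and has refinement.

{\rm(a)} If $\sr(M)$ is bounded by an integer, then $M$ is cancellative and $\sr(M)=\{1\}$.

{\rm(b)} $\sr(M\setminus\{0\})$ is one of $\{1\}$, $\{\infty\}$, $\Ztwo$.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{one}, it is enough to show that $M$ is cancellative. Suppose not. By the same lemma and simplicity, no nonzero element is cancellative.

We claim that for each $a\ne0$ there is $c\ne0$ with $2c\le a$. Refine an equation $a+x=a+y$ in which $x\ne y$:
$$
a=u+v=u+w,\qquad x=w+z,\qquad y=v+z.
$$
Then $v\ne w$. Hence $u\ne0$, and by symmetry we may assume $v\ne0$. Since $u\in\langle v\rangle$, we can write $u$ as a sum of elements $\le v$. Any nonzero term $c$ of this sum satisfies $2c\le u+v=a$.

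Now fix an equation $a+x=a+y$ with $x\ne y$ and, say, $x\ne0$. For each $n$, repeated use of the claim gives $c\ne0$ with $2^nc\le x$. As $a\in\langle c\rangle$, Lemma \ref{cancel} forces $\sr(c)>2^n$. This contradicts boundedness.

(b) Apply Theorem \ref{C} to the component $M\setminus\{0\}$. Part (a) excludes finite subsets of $\Ztwo$.
\end{proof}

\section{Weighted monoids}\label{example}

The monoid $\Znn$ realizes the set $\{1\}$ in Theorem \ref{E}(b). The monoid $\{0,\infty\}$ realizes $\{\infty\}$, since $n\infty+\infty=\infty+0$ while $\infty\nleq0$. This section realizes $\Ztwo$.

\begin{definition}
A \emph{weighted monoid} is a monoid $M$ with a homomorphism $d:M\to\QQ_{\ge0}$ such that, for all $u,v\in M$,
$$
d(u)=0\implies u=0,\qquad\qquad d(u)=d(v)>1\implies u=v.
$$
\end{definition}

\begin{lemma}\label{auto}
A nonzero weighted monoid is conical and simple, and its elements have finite stable rank.
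\end{lemma}

\begin{proof}
Conicality is clear. Given nonzero $a$ and $b$, choose $r,s\in\Zpos$ with $r\,d(a)=s\,d(b)>1$. Then $ra=sb$, which proves simplicity. If $(r+1)a+x=a+y$, then $d(y)=d(ra+x)>1$, so $y=ra+x$. Hence $\sr(a)\le r+1$.
\end{proof}

It remains to find a weighted refinement monoid that is not cancellative. Embeddings into refinement monoids go back to Grillet \cite{Gri} and Dobbertin \cite{Dob}. The balanced matrices and the invariant $\theta$ below are the device used in \cite[Lemmas 1.6, 1.7]{Weh}. A real coordinate also appears in Bergman's non-cancellative simple refinement monoids, described in the introduction of \cite{Weh}. The ingredient we add is the identification of heavy elements of equal weight.

\begin{lemma}\label{step}
Let $x_1+x_2=y_1+y_2$ in a countable weighted monoid $M$. Then $M$ embeds, with weights preserved, in a countable weighted monoid in which this equation has a refinement.
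\end{lemma}

\begin{proof}
If one of the four elements is zero, say $x_1=0$, then $z_{1j}:=0$ and $z_{2j}:=y_j$ give a refinement in $M$. So assume they are all nonzero.

Let $F$ be the additive monoid of $2\times2$ matrices over $\Znn$, which is free on the matrix units $z_{ij}$. Extend $d$ to $M\oplus F$ by
$$
d(z_{ij}):=\frac{d(x_i)\,d(y_j)}{d(x_1+x_2)}>0.
$$
Let $N$ be the quotient of $M\oplus F$ by the relations
\begin{gather}
x_i\equiv z_{i1}+z_{i2},\qquad y_j\equiv z_{1j}+z_{2j}\qquad(i,j=1,2),\label{R1}\\
r\equiv s\qquad(r,s\in M\oplus F,\ \ d(r)=d(s)>1).\label{R2}
\end{gather}
Both sides of each relation have the same weight. So $N$ is a countable weighted monoid, and it contains the desired refinement. We must show that $M\to N$ is injective.

Suppose $u,v\in M$ have the same image. Then they are joined by a finite chain of moves $w+r\leftrightarrow w+s$, where $w\in M\oplus F$ and $r\equiv s$ is one of the listed relations. The weight is constant along the chain. If it exceeds $1$, then $u=v$ because $M$ is weighted. Otherwise the relations \eqref{R2} are too heavy to occur, and the chain uses only \eqref{R1}.

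Call $m+Z\in M\oplus F$ \emph{balanced} if the two diagonals of $Z$ have the same sum. The rows of $Z$ then differ by a multiple of $(1,1)$. Taking $(q_1,q_2)$ to be the smaller row, we see that $Z=(p_i+q_j)_{i,j}$ for some $p_i,q_j\in\Znn$. For any such expression, put
$$
\theta(m+Z):=m+p_1x_1+p_2x_2+q_1y_1+q_2y_2\in M.
$$
Any other expression has coefficients $p_i+t$ and $q_j-t$ for a single $t\in\ZZ$. Since $x_1+x_2=y_1+y_2$, it gives the same value of $\theta$.

If either of $w+x_i$ and $w+z_{i1}+z_{i2}$ is balanced, then so are $w$ and the other one, and $\theta$ sends both to $\theta(w)+x_i$. The same holds for the moves involving $y_j$. Our chain starts at the balanced element $u$, so $\theta$ is defined and constant along it. Hence $u=\theta(u)=\theta(v)=v$.
\end{proof}

\begin{theorem}\label{exist}
Some countable simple conical refinement monoid $N$ has $\sr(N\setminus\{0\})=\Ztwo$.
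\end{theorem}

\begin{proof}
Let $M_0:=\{0,1,1',2,3,\dots\}$, with $d(1')=1$ and $d(k)=k$ for $k\in\Znn$. Take $0$ as the identity, and define the sum of two nonzero elements to be the sum of their weights. This is a weighted monoid, and it is not cancellative because $1+1=1+1'$.

Given a countable weighted monoid $M_k$, list all its equations $x_1+x_2=y_1+y_2$ in a sequence. Apply Lemma \ref{step} to each in turn, and let $M_{k+1}$ be the union of the resulting chain. It is again countable and weighted. Then $N:=\bigcup_kM_k$ is a countable weighted refinement monoid containing $M_0$.

By Lemma \ref{auto}, $N$ is simple and conical, with finite stable ranks. By Lemma \ref{one}, these are not all $1$. Theorem \ref{E}(b) leaves only $\sr(N\setminus\{0\})=\Ztwo$.
\end{proof}

This completes the proof of Theorem E, together with the countable version \cite[Corollary 7.10]{Lev}.

\section{Embeddings}\label{embed}

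Following \cite[Definition 7.3]{Lev}, let $\sr^+_M(a)$ be the least $m\in\Zpos$ for which $ma+x=a+y$ always implies $(m-1)a+x=y$ in $M$, or $\infty$ if there is none. By \eqref{strong}, $\sr\le\sr^+\le\sr+1$. An extension $M\subseteq N$ is \emph{unitary} if each element of $N$ lies below an element of $M$, and $u,u+z\in M$ implies $z\in M$ for $z\in N$.

In this section only, we use Wehrung's theorem \cite[Corollary 2.7]{Weh}: \emph{every simple conical monoid has a unitary extension that is a simple conical refinement monoid.} The next result is \cite[Theorem 7.8]{Lev}, and we keep the direct limit used there. In place of the smallest congruence enforcing the rank bounds, we use the largest congruence for which all elements of $M$ form singleton classes. It has a closed formula, like the syntactic congruences of semigroup theory, and this removes the transfinite inductions.

\begin{theorem}
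Each simple conical monoid $M$ has a unitary extension $N$ that is a simple conical refinement monoid and satisfies, for all $a\in M$,
$$
\sr^+_N(a)=\sr^+_M(a)\qquad\text{and}\qquad\sr_M(a)\le\sr_N(a)\le\sr_M(a)+1.
$$
\end{theorem}

\begin{proof}
On any simple conical unitary extension $L$ of $M$, define a congruence by
$$
u\equiv v\quad\text{if}\quad(u+z=c\iff v+z=c)\ \text{ for all }z\in L,\ c\in M.
$$
Taking $z=0$ shows that each element of $M$ is alone in its class. Hence $L':=L/{\equiv}$ is again a simple conical unitary extension of $M$.

Let $\sr^+_M(a)=m<\infty$, suppose $ma+x\equiv a+y$ in $L$, and put $u:=(m-1)a+x$. Let $z\in L$ be such that $u+z$ or $y+z$ lies in $M$. Then $ma+x+z$ and $a+y+z$ are congruent and one of them lies in $M$, so they are equal. By unitarity, $x+z$ and $y+z$ lie in $M$, and the definition of $m$ gives $u+z=y+z$. Thus $u\equiv y$, proving $\sr^+_{L'}(a)\le m$.

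Now form a sequence $M\subseteq L_0\to L_0'\subseteq L_1\to L_1'\subseteq\cdots$, in which each inclusion comes from Wehrung's theorem. Every term is a simple conical unitary extension of $M$, and hence so is the direct limit $N$. It inherits refinement from the $L_i$, and the bounds $\sr^+_N(a)\le\sr^+_M(a)$ from the $L_i'$. The reverse bounds hold because $M\subseteq N$.

It follows that $\sr_N(a)\le\sr^+_M(a)\le\sr_M(a)+1$. Finally, any $e\in N$ with $na=a+e$ lies in $M$ by unitarity, so $\sr_M(a)\le\sr_N(a)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGL} Q. An, G. Gong and Z. Liu, \emph{On the stable rank of simple $C^*$-algebras of real rank zero}, preprint (2026), arXiv:2612.24204.

\bibitem{Ara} P. Ara, \emph{Stability properties of exchange rings}, in: International Symposium on Ring Theory (Kyongju, 1999), Birkh\"auser, Boston, 2001, 23--42.

\bibitem{Lev} P. Ara, K. R. Goodearl, P. P. Nielsen, K. C. O'Meara, E. Pardo and F. Perera, \emph{Levels of cancellation for monoids and modules}, J. Aust. Math. Soc. \textbf{120} (2026), 141--182. Numbering as in arXiv:2409.06880.

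\bibitem{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{Dob} H. Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. \textbf{265} (1983), 473--487.

\bibitem{Gri} P. A. Grillet, \emph{Interpolation properties and tensor products of semigroups}, Semigroup Forum \textbf{1} (1970), 162--168.

\bibitem{Vas} L. N. Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. \textbf{5} (1971), 102--110.

\bibitem{War} R. B. Warfield, Jr., \emph{Cancellation of modules and groups and stable range of endomorphism rings}, Pacific J. Math. \textbf{91} (1980), 457--485.

\bibitem{Weh} F. Wehrung, \emph{Embedding simple commutative monoids into simple refinement monoids}, Semigroup Forum \textbf{56} (1998), 104--129; arXiv:math/0503155.

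\end{thebibliography}

\end{document}
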